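# Long-lived rotation of a chiral soliton in a ring for arbitrary numbers of bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive lifetime bounds for the chiral soliton model of $N$ bosons in a ring. Öhberg and Wright found numerically that a weak position measurement on the three-boson ground state starts a rotation lasting more than 50 revolutions, while a precise measurement gives less than one. We prove that their weak measurement gives an infinite lifetime, both at their parameter values and for every $N$ at weak coupling. We then show that the measurement need not be weak. For every $N\ge3$ and suitable couplings, precise detection of one boson launches an arbitrarily sharp soliton that stays intact for arbitrarily many revolutions, at a rate given in closed form. With couplings scaled with $N$, the period stays finite and the lifetime diverges as $N\to\infty$. For any fixed attraction and nonzero chirality, detecting a vanishing fraction of the bosons gives a diverging number of revolutions.

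## I. Introduction

Wilczek's proposal for a quantum time crystal was a bright soliton of attractive bosons circulating in the ground state of a ring threaded by flux [1]. In the thermodynamic limit that soliton is at rest, and general no-go theorems followed [2,3]. Syrwid, Kosior, and Sacha (SKS) asked whether some of the effect survives at finite $N$ [4]. They detected one particle in the ground state and followed the density of the others. The resulting soliton spread before completing one revolution, and they argued that detecting more particles only shortens its life.

Öhberg and Wright (OW) introduced a density-dependent gauge potential into the problem. Their mean-field proposal [5] was disputed [6], and they subsequently applied the SKS test to $N=2,3$ bosons [7]. In their simulations a precise measurement again led to rapid decay. A weak measurement gave more than 50 revolutions for $N=3$, and they left open both indefinite persistence and the extension to larger $N$. Their later three-particle simulations show that the weak measurement imparts momentum and also works without chirality [8]. Most recently, Massaro and del Campo treated attractive anyons for general $N$ [9]. Their ground-state density correlator contains a peak that disperses and revives while drifting at a speed of order $1/N$. To our knowledge, no soliton created from the ground state by a precise position measurement has been shown to remain intact over many revolutions.

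Our aim is to establish such behavior analytically in the model of Ref. [7]. The mechanism is that the gauge potential depends on the number of particles. Removing one changes the potential abruptly and gives all the others a common velocity, which can far exceed the velocity spread caused by the measurement. The ingredients are familiar: a sudden change of a synthetic vector potential acts as an electric impulse [10], and density-dependent potentials make ring currents depend on $N$ [11]. What we add is control of the full many-body evolution, starting from the exact ground state.

Section II defines the model and the measurements. Section III proves that the weak measurement gives an infinite lifetime. Section IV contains the main results, which concern precise measurements and arbitrary $N$. Section V summarizes them and states their limits.

## II. Chiral soliton model

### A. N-particle Schrödinger equation

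In the scaled units of Refs. [7,12] the wave function obeys $i\partial_t\Psi=H_N\Psi$, with

$$
H_N=\sum_{j=1}^N\Big(\hat k_j-\frac\ell2-\kappa\rho_N\Big)^2+\frac g2\rho_N,\qquad \rho_N=\sum_{i<j\le N}\eta(\theta_i-\theta_j). \tag{1}
$$

Here $\hat k_j=-i\partial/\partial\theta_j$, $\ell$ is the winding number of the laser, $\kappa$ is the chiral coupling, and $g<0$ is the attraction. The pair function is

$$
\eta(x)=Q\cos^{2q}(x/2)=\sum_k\eta_ke^{ikx},\qquad \eta_k=\frac1{2\pi}\binom{2q}{q+k}\Big/\binom{2q}{q}, \tag{2}
$$

with $q$ a positive integer. Thus $\int\eta\,dx=1$, $0\le\eta_k\le1/2\pi$, and $\sum_k\eta_k=Q$.

The total angular momentum $P_N=\sum_{j\le N}\hat k_j$ commutes with $\rho_N$ and $H_N$. We denote by $\Psi$ any bosonic ground state with definite $P_N$. It is smooth, and its one-particle density is uniform.

### B. Measurement and lifetime

As in Refs. [4,7], detected particles leave the ring, and the $M$ remaining particles evolve under $H_M$. A *precise* measurement fixes the detected coordinates in $\Psi$ at their observed values. The *weak* measurement of Ref. [7], with outcome zero, prepares

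$$
\psi\propto\int d\theta_N\,\cos^2(\theta_N/2)\,\Psi. \tag{3}
$$

The contrast of the subsequent one-particle density $p(\theta,t)$ is

$$
C(t)=\frac{\max_\theta p-\min_\theta p}{\max_\theta p+\min_\theta p}. \tag{4}
$$

Following SKS and OW, the lifetime $t_c$ is the first time at which $C(t)=C(0)/2$.

## III. Three-particle case

We begin with the example simulated in Ref. [7]. In this section $\ell=2$ and $\gamma=-g/2$, and norms use the measure $d\theta/2\pi$. Removing a factor $\exp(i\sum_j\theta_j)$ from the wave functions gives

$$
H_N=\sum_j\hat k_j^2-(\gamma+2\kappa P_N)\rho_N+N\kappa^2\rho_N^2. \tag{5}
$$

We take $N=3$ and

$$
q=50,\qquad 0<\gamma\le0.35,\qquad |\kappa|\le\gamma/7, \tag{6}
$$

which includes the OW values $g=-0.7$, $\kappa=0.05$. Wallis' inequality gives $Q\le\sqrt{\pi(q+1/2)}/2\pi<2.01$. We also set $\beta=\gamma/2\pi<0.0558$ and $\mu=3\kappa^2/\gamma<0.02143$. All decimals below are rigorous bounds.

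### A. Three-particle ground state

Consider a normalized state with $P_3=P$, and let $T=\langle\sum_j\hat k_j^2\rangle-P^2/3=\langle(\hat k_1-\hat k_2)^2\rangle$. The probability density $n(x)$ of $x=\theta_1-\theta_2$ satisfies

$$
\max n\le\frac1{2\pi}+\frac12\int|n'|\,dx\le\frac1{2\pi}+\frac{\sqrt T}2 .
$$

Since $\langle\rho_3\rangle\le3\max n$,

$$
\langle H_3\rangle\ge P^2/3+T-(0.35+0.1|P|)(0.48+1.5\sqrt T). \tag{7}
$$

The right side is positive for $|P|\ge2$. It is also positive for $|P|=1$, where $T\ge2/3$. For $P=0$ it exceeds $-0.24$, and the constant function has negative energy. The ground state therefore has $P=0$ and energy $-0.24<E<0$.

It follows that the ground state is the unique positive ground state $\Phi$ of $\sum_j\hat k_j^2-\gamma\rho_3(1-\mu\rho_3)$. Its Fourier coefficients $c(\mathbf k)$ are real, even, symmetric, and supported on $k_1+k_2+k_3=0$. We normalize to $c(\mathbf 0)=1$. If $y(\mathbf k)$ are the coefficients of $(1-\mu\rho_3)\Phi$, then

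$$
(|\mathbf k|^2-E)\,c(\mathbf k)=\gamma\sum_{i=1}^3\ \sum_{\mathbf k':\,k_i'=k_i}\eta_{r}\,y(\mathbf k'), \tag{8}
$$

where $r$ is the momentum exchanged between the two particles other than $i$.

Let $l_j$ and $\lambda_j$ be the sums of $|c|$ and $|y-c|$ along a line $k_i=j$. Let $l_*$ and $\lambda_*$ be their maxima over $j\neq0$, and put $L_0=l_0+\lambda_0$ and $L_*=l_*+\lambda_*$. Multiplication by $\rho_3$ gives $\lambda_j\le\mu(Ql_j+l_0/\pi+2Ql_*)$, so

$$
\lambda_0\le0.05\,l_0+0.087\,l_*,\qquad \lambda_*\le0.007\,l_0+0.13\,l_*. \tag{9}
$$

For $\mathbf k\ne\mathbf 0$, Eq. (8) bounds $|\mathbf k|^2|c(\mathbf k)|$ by $\beta(L_0+2L_*)$ if one component of $\mathbf k$ vanishes, and by $3\beta L_*$ otherwise.

On line $j$ we have $|\mathbf k|^2=3j^2/2+2a^2$ with $a\in\mathbb Z+j/2$. The sum of $|\mathbf k|^{-2}$ over its nonzero points is $\pi^2/6$ for $j=0$, below $1.82$ for $|j|=1$, and below $0.91$ otherwise. A line with $j\ne0$ has just two points with a vanishing component. Hence

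$$
l_0\le1+1.65\beta(L_0+2L_*),\qquad l_*\le\beta(L_0+5.46L_*). \tag{10}
$$

Equations (9) and (10) give first $l_*\le0.094\,l_0$ and then $l_0\le1.135$. Consequently $\lambda_0+2\lambda_*\le0.11$, and

$$
|c(\mathbf k)|\le\frac{\beta}{|\mathbf k|^2}\times\begin{cases}1.46&\text{if one component vanishes,}\\0.39&\text{if none does.}\end{cases} \tag{11}
$$

We also need a lower bound on $\alpha=c(1,-1,0)$. At this point the right side of Eq. (8) has four contributions:

- The coefficient $c(\mathbf 0)$ gives $50\beta/51$.
- The coefficients $c(\mathbf k')$ with $|\mathbf k'|^2=2$ give $\zeta\alpha$, with $0\le\zeta\le6\beta$.
- The other $c(\mathbf k')$ give at most $\beta^2(1.46\times0.645+2\times0.39\times0.82)<0.089\beta$ in modulus.
- The difference $y-c$ gives at most $0.11\beta$ in modulus.

Thus $(2-E-\zeta)\alpha\ge0.78\beta$. Together with Eq. (11) this yields

$$
\beta/2.9\le\alpha\le0.73\beta. \tag{12}
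$$

### B. Time-crystal-like dynamics from measurement

Allowing for the factor removed in Eq. (5), the measurement (3) selects $k_3=0,-1,-2$. It prepares

$$
\psi=\phi_0+2\phi_1+\phi_2,\qquad \phi_j=\sum_{k_1+k_2=j}c(k_1,k_2,-j)\,e^{i(k_1\theta_1+k_2\theta_2)}.
$$

Points with no vanishing component have $|\mathbf k|^2\ge6$. Equations (11) and (12) and the line sums above therefore give

$$
\|\phi_0-1\|\le0.06,\qquad\|\phi_1\|\le1.48\alpha,\qquad\|\phi_2\|\le0.3\beta. \tag{13}
$$

Each $\phi_j$ evolves in its own momentum sector under $\hat k_1^2+\hat k_2^2-U_j$, where $U_j=\eta(\gamma+2\kappa j-2\kappa^2\eta)$. For $j=0,1$ we have $0\le U_j\le(1+2j/7)\gamma\eta$. The lowest bosonic eigenfunctions $e_j$ then have energies $E_j\le j$, and each Fourier coefficient of $U_je_j$ is at most $(1+2j/7)\beta\sup|e_j|$ in modulus.

The lowest free modes of the two sectors are $1$ and $z=(e^{i\theta_1}+e^{i\theta_2})/2$. The other modes lie above $E_j$ by at least $2k_1(k_1-j)$. Dividing by these gaps bounds the remaining coefficients of $e_j$. The inverse gaps sum to $\pi^2/6$ and $1$ in the two sectors, and their squares sum to less than $0.542$ and $0.145$.

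Each $e_j$ must therefore contain its lowest free mode, whose coefficient we set to one. Summing the other coefficients gives $\sup|e_0|\le1.11$ and $\sup|e_1|\le1.08$, and then

$$
\|e_0-1\|\le0.046,\qquad\|e_1-z\|\le0.03. \tag{14}
$$

The eigenvalue equations for the lowest modes give $E_0\ge-0.062$ and $E_1\ge0.84$. Because the $e_j$ are exact eigenfunctions, at all times

$$
\|\phi_0(t)-e^{-iE_0t}\|\le0.152,\qquad\|e^{iH_2t}z-e^{iE_1t}z\|\le0.06. \tag{15}
$$

The density has only two harmonics,

$$
p(\theta,t)\propto\|\psi\|^2+2\,\mathrm{Re}\,(a_1e^{-i\theta}+a_2e^{-2i\theta}), \tag{16}
$$

where $a_1=2\langle\phi_1|z\phi_0\rangle+2\langle\phi_2|z\phi_1\rangle$ and $a_2=\langle\phi_2|e^{2i\theta_1}\phi_0\rangle$ are evaluated at time $t$. Initially $\langle\phi_1|z\rangle=\alpha$. With $v_0=E_1-E_0$, Eqs. (13) and (15) give

$$
|a_1(t)/2-\alpha e^{iv_0t}|\le1.48\alpha\,(0.152+0.06+0.017)<0.34\alpha. \tag{17}
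$$

Likewise $|a_1(0)|\le2.23\alpha$, $|a_2(0)|\le(1.46/8+0.018)\beta\le0.582\alpha$, and $|a_2(t)|\le0.017$.

Comparing antipodal points shows that the maximum and minimum of the right side of Eq. (16) differ by at least $4|a_1(t)|\ge4\times1.32\alpha$. At $t=0$ that expression is a quadratic in $\cos\theta$, whose total variation on $[-1,1]$ is at most $4\max(|a_1|,4|a_2|)\le4\times2.33\alpha$. The mean of its maximum and minimum is always within $2|a_2|\le0.034$ of $\|\psi\|^2\ge1$. We have proved the following.

**Result 1.** *For $N=3$, $\ell=2$ and all parameters in Eq. (6), the weak measurement gives*

$$
\frac{C(t)}{C(0)}\ge\frac{1.32}{2.33}\cdot\frac{0.966}{1.034}>0.52\quad\text{for all }t, \tag{18}
$$

*so $t_c=\infty$. The peak of the first density harmonic stays within $0.35$ rad of $v_0t$ forever, and $0.84\le v_0\le1.07$.*

The speed agrees with Ref. [7], although that paper quotes the opposite sense of rotation for $N=3$. For Eqs. (1)–(3) the sense is positive, because the measurement removes a particle with less than the average momentum.

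### C. Role of the particle number

Now fix any $N\ge2$ and $q$, and let $\gamma\to0$ with $|\kappa|\le\gamma$. Nondegenerate perturbation theory for Eq. (5) gives, in norm,

$$
\phi_0=1+O(\gamma),\qquad\phi_j=\frac{\gamma\eta_j}{2j^2}\sum_{r<N}e^{ij\theta_r}+O(\gamma^2)\quad(j=1,2).
$$

The functions $1$ and $\sum_{r<N}e^{i\theta_r}$ are the nondegenerate lowest free bosonic states of their sectors. Each is therefore within $O(\gamma)$ of an exact eigenfunction of $H_{N-1}$.

The preceding argument gives $a_1(t)=\gamma\eta_1e^{iv_0t}+O(\gamma^2)$ and $a_2(t)=O(\gamma)$ uniformly in $t$, with $v_0=1+O(\gamma)$. Also $4a_2(0)=\gamma\eta_2/2+O(\gamma^2)$, which is smaller in modulus than $a_1(0)$. Hence $\inf_tC(t)/C(0)\ge1-O(\gamma)$, and **the lifetime is infinite for every $N$ at sufficiently weak coupling**.

These conclusions include $\kappa=0$, in line with the simulations of Ref. [8]. As OW observed for $N=2$, the pattern is close to a non-spreading wave of a free ring [13]. It is also shallow: in the range (6) our bounds give $C(t)<0.27$. We next obtain a sharp soliton, by a mechanism that does depend on $\kappa$.

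## IV. N-particle case

Let $N\ge3$, with $\ell$ and $q$ arbitrary. We write $A\lesssim B$ when $A\le c_qB$ with $c_q$ depending only on $q$.

The function $w(x)=1-\cos^{2q}(x/2)$ satisfies

$$
\sin^2(x/2)\le w\le\min(1,qx^2/4),\qquad|w'|\le q|x|/2,\qquad w''\le q/2. \tag{19}
$$

Let $S_M$ be the average of $w(\theta_i-\theta_j)$ over pairs among the first $M$ particles. It measures the squared size of the cluster. Define

$$
K_M=\tfrac12\kappa QM(M-1),\qquad D_M=\tfrac14|g|Q(M-1),\qquad\tau_M=\frac1M\sum_{j\le M}\Big(\hat k_j-\frac{P_M}M\Big)^2 .
$$

We abbreviate $K=K_N$ and $D=D_N$, and set $b_M=P_M/M-\ell/2-K$. Since $P_M$ commutes with $S_M$, Eq. (1) becomes

$$
h_M\equiv\frac{H_M}M+D_M=\tau_M+(b_M+K-K_M+K_MS_M)^2+D_MS_M. \tag{20}
$$

We assume $D\ge1$ and introduce

$$
\varepsilon_*=\sqrt D+(|K|/N)^{2/3},\qquad s=\varepsilon_*/D. \tag{21}
$$

### A. N-particle ground state

We bound the lowest eigenvalue $\varepsilon$ of $h_N$ by a continuous form of the IMS localization method [14]. Let $f(\theta)=\sqrt{2/W}\cos(\pi\theta/W)$ for $|\theta|\le W/2$, and zero elsewhere, with $W\le1$. Let $\chi>0$ be such that $\chi^2$ is a centered Gaussian probability density of variance $\sigma^2$. For real $y$ take

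$$
\Phi_y=e^{i(\ell/2+K-Ky)\sum_j\theta_j}\,\chi(S_N-y)\prod_jf(\theta_j).
$$

These are admissible bosonic trial functions because $f$ vanishes outside an arc, and $\int\|\Phi_y\|^2dy=1$. On their support $S_N\le qW^2/4$ and $|\partial_jS_N|\le qW/N$. Integrating their energies over $y$, and using $\int\chi\chi'=0$, gives

$$
\varepsilon\le\frac{\pi^2}{W^2}+\frac{q^2W^2}{4N^2\sigma^2}+K^2\sigma^2+\frac{qDW^2}4 .
$$

The infimum of the middle two terms over $\sigma$ is $q|K|W/N$. Choosing $W=\varepsilon_*^{-1/2}$ gives $\varepsilon\lesssim\varepsilon_*$. Each term of $h_N$ is nonnegative, so in the ground state

$$
\langle\tau_N\rangle\lesssim\varepsilon_*,\qquad\langle(b_N+KS_N)^2\rangle\lesssim\varepsilon_*,\qquad\langle S_N\rangle\lesssim s. \tag{22}
$$

On $\Psi$ the operator $b_N$ is a number. Let $J$ be the integer nearest to $\ell/2+K$, and let $d_0=J-\ell/2-K$. The trial state $e^{iJ\sum_j\theta_j}|\Psi|$ has momentum $NJ$ and the same position distribution as $\Psi$. Its value of $\langle\tau_N\rangle$ is no larger, by the diamagnetic inequality $|\partial_j|\Psi||\le|(\hat k_j-P_N/N)\Psi|$ [15]. Since $\Psi$ minimizes the energy, $|b_N+K\langle S_N\rangle|\le|d_0+K\langle S_N\rangle|$. Therefore

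$$
|b_N|\lesssim|d_0|+|K|s. \tag{23}
$$

### B. Time-crystal-like dynamics from measurement

We detect $m$ particles precisely, with $1\le m\le N/2$, leaving $M=N-m$. Define

$$
v=2(K-K_M)=\kappa Q\,m(2N-m-1). \tag{24}
$$

Then $2m|K|/N\le|v|\le2|K|$, $|K_M|\ge|K|/6$, and $D_M\ge D/3$. Expanding the square in Eq. (20) gives the exact identity

$$
H_M=M\Lambda+vP_M+\text{const},\qquad\Lambda=\tau_M+(b_M+K_MS_M)^2+D'S_M, \tag{25}
$$

where $D'=D_M+vK_M$. For either sign of $\kappa$ we have $vK_M\ge0$, and $D/3\le D'\le D+2K^2$. In the frame rotating at rate $v$, the evolution is thus generated by a sum of nonnegative terms.

We treat all outcomes together by setting $\psi_t=e^{-iM\Lambda t}\Psi$, with the detected coordinates acting as parameters. An expectation $\langle\cdot\rangle_t$ in this state is the average over outcomes with their Born probabilities, so no outcome is discarded. We want to bound

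$$
\Delta(t)=1-\big\langle\cos(\theta_1-\theta_N-vt)\big\rangle_{\rm lab}=1-\mathrm{Re}\langle Z\rangle_t,\qquad Z=\frac1M\sum_{j\le M}e^{i(\theta_j-\theta_N)}. \tag{26}
$$

Small $\Delta$ means that almost all the density lies close to the moving point $\theta_N+vt$.

*The cluster stays bound.* Put $\nu=b_M-b_N$. The momentum operators commute and satisfy $\tau_M+\nu^2\le(N/M)\tau_N\le2\tau_N$. The operators $\hat k_j-P_N/N$ sum to zero, so by Bose symmetry any two of them have correlation $-\langle\tau_N\rangle/(N-1)$. Hence

$$
\langle\nu^2\rangle=\frac{m\langle\tau_N\rangle}{M(N-1)}\lesssim\frac{m\varepsilon_*}{N^2}. \tag{27}
$$

Let $S'$ be the average of $w$ over pairs containing a detected particle. Then $\langle S'^2\rangle\le\langle S'\rangle=\langle S_M\rangle=\langle S_N\rangle$ initially, and

$$
b_M+K_MS_M=\nu+(b_N+KS_N)-vS'/2 .
$$

Equation (22) gives $\langle\Lambda\rangle\lesssim\varepsilon_*+v^2s+D's\lesssim D's$, where we used $v^2\le12vK_M$. Since $\Lambda$ is conserved, at all times

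$$
\langle S_M\rangle_t\lesssim s,\qquad\langle\tau_M\rangle_t\lesssim D's. \tag{28}
$$

This use of a rotating-frame energy follows the classical approach to soliton stability [16].

*The center of the cluster stays put in the rotating frame.* The center-of-mass angle is not single valued on a ring, so we follow the smooth observable $Y=Z(3-|Z|^2)/2$. Write $Z=re^{iX}$ and $x_j=\theta_j-\theta_N-X$. The means of $\cos x_j$ and $\sin x_j$ over $j$ are $r$ and $0$. By Eq. (19),

$$
1-r^2=\frac4{M^2}\sum_{i<j\le M}\sin^2\frac{\theta_i-\theta_j}2\le2S_M,\qquad|Y-Z|\le S_M. \tag{29}
$$

Differentiation gives

$$
\xi_j\equiv M\partial_jY=e^{iX}\Big[\tfrac i2(3-r^2)\cos x_j-\tfrac32(1-r^2)\sin x_j\Big].
$$

The mean of $\xi_j$ over $j$ is $\bar\xi=iY$, so $|\bar\xi|\le1$. Its variance obeys

$$
\Xi\equiv\frac1M\sum_j|\xi_j-\bar\xi|^2\le\frac9{4M}\sum_j\big[(\cos x_j-r)^2+(1-r^2)^2\sin^2x_j\big]\lesssim\min(S_M,\,MS_M^2). \tag{30}
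$$

The first alternative holds because $(\cos x_j-r)^2+\sin^2x_j$ has mean $1-r^2$. The second follows from $\sum_j(\cos x_j-r)^2\le\sum_j(1-\cos x_j)^2\le M^2(1-r)^2$.

Now $M\Lambda=\sum_{j\le M}\Pi_j^2+MD'S_M$, with kinetic momenta $\Pi_j=(\hat k_j-P_M/M)+b_M+K_MS_M$. For a real function $F$ the continuity equation reads $d\langle F\rangle_t/dt=2\sum_j\mathrm{Re}\langle(\partial_jF)\Pi_j\rangle_t$. We take $F=\mathrm{Re}\,Y$. Because the operators $\hat k_j-P_M/M$ sum to zero, we may replace $\xi_j$ by $\xi_j-\bar\xi$ in their contribution. The Cauchy–Schwarz inequality then gives

$$
\frac12\Big|\frac{d}{dt}\mathrm{Re}\langle Y\rangle_t\Big|\le\|b_M\psi_t\|+|K_M|\langle S_M\rangle_t+\sqrt{\langle\Xi\rangle_t\langle\tau_M\rangle_t}. \tag{31}
$$

The first term is conserved and is bounded by Eqs. (23) and (27). The other two are $\lesssim s(|K|+\sqrt D)$ by Eqs. (28) and (30). Since $|d_0|\le1\le s\sqrt D$, the right side is $\lesssim\Gamma_1$, where

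$$
\Gamma_1=s\,(|K|+\sqrt D)+\frac{\sqrt{m\varepsilon_*}}N. \tag{32}
$$

*A sharper rate holds when $|K|\le\sqrt D$.* In this case $\varepsilon_*\le2\sqrt D$, $|b_N|\lesssim1$, and $D'\le3D$. For $k=\hat k_j-P_M/M$ we have

$$
\tfrac12(k^2S_M+S_Mk^2)=kS_Mk-\tfrac12\partial_j^2S_M ,
$$

and $\sum_j\partial_j^2S_M\le q$. The middle term of $\Lambda$ is nonnegative and commutes with $S_M$. Any normalized $\psi$ therefore satisfies $\mathrm{Re}\langle S_M\psi|\Lambda\psi\rangle\ge D'\|S_M\psi\|^2-q$, and so

$$
\|S_M\psi\|\le\|\Lambda\psi\|/D'+\sqrt{q/D'}. \tag{33}
$$

The same argument for $h_N$ gives $\|S_N\Psi\|\lesssim D^{-1/2}$. Since $(b_N+KS_N)^2\le2b_N^2+2DS_N$, the eigenvalue equation then gives $\|\tau_N\Psi\|\lesssim\sqrt D$.

Next we use

$$
\tau_M+\nu^2\le2\tau_N,\qquad S_M\le6S_N,\qquad(b_M+K_MS_M)^2\le3(\nu^2+b_N^2+DS_M).
$$

Each inequality is between commuting nonnegative operators, so it also orders their norms on $\Psi$. It follows that $\|\Lambda\Psi\|\lesssim\sqrt D$. This norm is conserved, and Eq. (33) gives $\langle S_M^2\rangle_t\lesssim1/D$ at all times. With the second alternative in Eq. (30), the right side of Eq. (31) is $\lesssim\Gamma_2$, where

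$$
\Gamma_2=|d_0|+\frac{|K|}{\sqrt D}+\frac{\sqrt N}{D^{1/4}}+\frac{\sqrt m\,D^{1/4}}N. \tag{34}
$$

Finally, $\Delta(0)\le2\langle S_N\rangle$. Integrating Eq. (31) and using Eqs. (28) and (29) proves our main result.

**Result 2.** *Let $N\ge3$ and $D\ge1$, and let $1\le m\le N/2$ particles be detected precisely in the ground state. For every $\ell$ and $\kappa$, with $v$ given by Eq. (24),*

$$
\Delta(t)\lesssim s+\Gamma t\qquad(t\ge0). \tag{35}
$$

*Here $\Gamma=\Gamma_1$ in general, and $\Gamma=\min(\Gamma_1,\Gamma_2)$ if $|K|\le\sqrt D$. The implied constant depends only on $q$.*

For $m=1$, rotational symmetry makes Eq. (35) valid for each outcome separately. For $m>1$ it describes the outcome-averaged density with angles measured from $\theta_N$, and Markov's inequality extends it to typical outcomes.

Equation (35) also controls the contrast. Since $2\pi\min p\le\Delta$ and $2\pi\max p\ge1$, we have $C\ge(1-\Delta)/(1+\Delta)$. This exceeds $1/2$ while $\Delta<1/3$. Thus $t_c\gtrsim1/\Gamma$ once $s$ is below a constant depending only on $q$.

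### C. Role of the particle number and couplings

After $R$ revolutions $t=2\pi R/|v|$. For $\kappa\ne0$, Eqs. (32) and (35) give

$$
\Delta\lesssim s+R\left[\frac{Ns}m\Big(1+\frac{\sqrt D}{|K|}\Big)+\frac{\sqrt{\varepsilon_*/m}}{|K|}\right] \tag{36}
$$

throughout the motion up to that time. Three regimes follow.

**(i) Any particle number, one detected particle.** Choose $|K|=D^{3/4}$. Then $s\le2/\sqrt D$, and Eq. (36) reduces to

$$
\Delta\lesssim\frac{1+RN/m}{\sqrt D}. \tag{37}
$$

Take $m=1$. Given any $N\ge3$, any $R$, and any tolerance on $\Delta$, a large enough $D$ meets that tolerance for all $R$ revolutions. The soliton rotates at $v=2\kappa Q(N-1)$ with contrast as close to one as desired.

Equation (37) also covers the mean-field scaling in which $K$ and $D$ are fixed. Detecting half the particles then gives at least of order $\sqrt D$ revolutions for large $D$, uniformly in $N$.

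**(ii) Any fixed couplings.** Fix $\kappa\neq0$ and $g<0$, for example at the OW values, and let $N\to\infty$. Then $|K|$, $D$, $\varepsilon_*$, and $s$ are of order $N^2$, $N$, $N^{2/3}$, and $N^{-1/3}$. Equation (36) becomes

$$
\Delta=O\big(N^{-1/3}+RN^{2/3}/m\big), \tag{38}
$$

with constants now depending on $\kappa$ and $g$. The soliton becomes arbitrarily sharp, and the number of revolutions diverges whenever $m/N^{2/3}\to\infty$. The detected fraction $m/N$ may tend to zero.

**(iii) A period independent of $N$, one detected particle.** Fix any $\Omega\neq0$. Take $m=1$ and $D=N^3$, and let $K$ be the number nearest to $N\Omega/4$ for which $\ell/2+K$ is an integer. Then $\kappa$ is of order $1/N$ and $|g|$ is of order $N^2$. We have $d_0=0$, and $v=4K/N$ lies within $2/N$ of $\Omega$. For large $N$ the condition $|K|\le\sqrt D$ holds, and Eq. (34) gives

$$
\Delta(t)\lesssim N^{-3/2}+N^{-1/4}t,\qquad t_c\gtrsim N^{1/4}. \tag{39}
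$$

For every fixed $t$ it follows that, as a probability distribution on the ring,

$$
\lim_{N\to\infty}p(\theta,t)=\delta(\theta-\theta_N-\Omega t). \tag{40}
$$

Up to normalization, $p$ is the ground-state correlator $\langle\hat\psi^\dagger(\theta_N,0)\hat\psi^\dagger(\theta,t)\hat\psi(\theta,t)\hat\psi(\theta_N,0)\rangle$ used by SKS. In this limit it is undamped and periodic, with the prescribed period $2\pi/|\Omega|$. By comparison, the rotation periods in Refs. [4,9] grow at least linearly with $N$, and the peak spreads before completing a revolution.

### D. Role of the measurement strength and chirality

Both effects of a precise measurement can be read off from the derivation. The random recoil is the momentum $\nu$ in Eq. (27). The systematic effect is the jump of the mean velocity $2\langle\hat k_1-\ell/2-\kappa\rho\rangle$ when $\rho_N$ is replaced by $\rho_M$. It equals exactly

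$$
2\kappa\langle\rho_N-\rho_M\rangle=v\,(1-\langle S_N\rangle). \tag{41}
$$

In regimes (i)–(iii) this jump dominates the recoil. The three-particle simulation of Ref. [7] has $K\approx0.3$ and $D\approx0.7$, far outside these regimes, so the decay seen there is consistent with Result 2.

Imperfect readout does not affect the mechanism. If the recorded position has an independent symmetric error $\vartheta$, then $1-\Delta(t)$ is multiplied by the constant $\langle\cos\vartheta\rangle$.

Chirality, however, is needed for the jump (41). For $\kappa=0$ and even $\ell$, rotation after a precise measurement can be excluded outright. The flux can then be gauged away, and the unique positive ground state is reflection invariant, as is the subsequent evolution. The density is therefore even about $\theta_N$ at all times, for every $N$ and $g$. Whatever nonzero rate is inserted in Eq. (26), $\Delta=1$ after a quarter of a revolution.

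## V. Summary and conclusions

We have turned the few-boson numerical evidence of Ref. [7] into lifetime bounds for arbitrary $N$. The weak measurement gives an infinite lifetime at the published three-particle parameters, and for every $N$ at weak coupling. A precise measurement, which led to rapid decay in earlier work, can launch a sharp soliton that makes arbitrarily many revolutions at the rate $\kappa Qm(2N-m-1)$. Its period can remain finite as both $N$ and the lifetime diverge.

This is time-crystal-like behavior in the sense of Refs. [4,7], and it does not amount to a genuine time crystal. The system starts in its ground state, but the detection leaves the remaining bosons in an excited state, so there is no conflict with Refs. [2,3]. The removal of a particle also distinguishes our correlator from the number-conserving one of Ref. [9].

Regime (iii) requires an attraction that grows with $N$. Our constants depend on $q$ and are not optimized, so we make no claim about contact interactions or experimental parameters. It also remains open whether a single detection suffices as $N\to\infty$ with fixed or mean-field couplings.

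## References

[1] F. Wilczek, Phys. Rev. Lett. **109**, 160401 (2012).

[2] P. Bruno, Phys. Rev. Lett. **110**, 118901 (2013); **111**, 070402 (2013).

[3] H. Watanabe and M. Oshikawa, Phys. Rev. Lett. **114**, 251603 (2015).

[4] A. Syrwid, A. Kosior, and K. Sacha, EPL **134**, 66001 (2021).

[5] P. Öhberg and E. M. Wright, Phys. Rev. Lett. **123**, 250402 (2019).

[6] A. Syrwid, A. Kosior, and K. Sacha, Phys. Rev. Lett. **124**, 178901 (2020); Phys. Rev. Research **2**, 032038 (2020).

[7] P. Öhberg and E. M. Wright, "Simulation of time-crystal-like behavior for a few boson chiral soliton model in a ring," arXiv:2401.04843.

[8] P. Öhberg and E. M. Wright, "Quantum time crystals and interacting chiral gauge theories in atomic BECs III: Role of the Page-Wootters mechanism," arXiv:2508.11245.

[9] M. Massaro and A. del Campo, "Ground-state chiral quantum clusters," arXiv:2611.31370.

[10] Y.-J. Lin et al., Nat. Phys. **7**, 531 (2011).

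[11] M. J. Edmonds, M. Valiente, G. Juzeliūnas, L. Santos, and P. Öhberg, Phys. Rev. Lett. **110**, 085301 (2013).

[12] J. Priestley, G. Valentí-Rojas, E. M. Wright, and P. Öhberg, "The gauge coupled two-body problem in a ring," arXiv:2207.00996.

[13] J. Qin, "Non-spreading matter-wave packets in a ring," arXiv:1908.06285.

[14] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Sec. 3.1.

[15] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (American Mathematical Society, 2001), Theorem 7.21.

[16] M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. **74**, 160 (1987).
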